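\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\dd}{\,\mathrm d}

\begin{document}
\title[Sobolev inequalities on closed curves]{Sharp Sobolev inequalities on closed curves and the ovals of Benguria \& Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ovals inequality of Benguria and Loss, recently proved by Suragan, says that $\int (f')^2+\kappa^2f^2\geq\int f^2$ on every closed curve of length $2\pi$. We find the sharp constant when the two $L^2$ norms are replaced by $L^p$ and $L^q$ norms with $1\leq p\leq 2\leq q\leq\infty$. It is the Dirichlet Sobolev constant of an interval of length $\pi$, and this ceases to be true as soon as $p>2$. We also extend both curvature inequalities of Bernstein and Mettler, with sharp constants, to all $p\leq q$.
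\end{abstract}
\maketitle

\section{Introduction}
In \cite{BL}, Benguria and Loss asked whether a closed curve $\sigma$ of length $2\pi$, with arclength $s$, unit tangent $T$ and curvature $\kappa$, must satisfy
\begin{equation}\label{Ovals}
 \int_\sigma (f')^2+\kappa^2f^2\dd s\geq\int_\sigma f^2\dd s\qquad\text{for all } f.
\end{equation}
Equality holds, with $f=\kappa^{-1/2}$, on the family $\cO$ of ovals whose tangent has the direction of $A\cos s+B\sin s$ for independent vectors $A,B$. These ovals degenerate to a segment of length $\pi$ traversed twice.

Burchard and Thomas \cite{BT} proved \eqref{Ovals} near $\cO$, and Denzler \cite{Denzler} reduced it to strictly convex plane curves. Non-sharp versions were obtained in \cite{BL,Linde,Linde2,Sur1}, and the Lieb--Thirring inequality behind the question was proved by Read and Schulz \cite{RS}. Bernstein and Mettler \cite[Theorem 1.1]{BM} showed that strictly convex closed plane curves of length $2\pi$ satisfy
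\begin{equation}\label{BMIneq}
 \cE_G=\int_\sigma\frac{(\kappa')^2}{4\kappa^3}-\frac1\kappa\dd s+2\pi\geq0,\qquad
 \cE_G^*=\int_\sigma\frac{(\kappa')^2}{4\kappa^2}-\kappa^2\dd s+2\pi\geq0,
\end{equation}
with equality exactly on $\cO$. Finally, Suragan \cite[Theorem 1.1]{Sur2} has proved \eqref{Ovals} for all closed $W^{2,2}$ curves in $\Real^n$, with equality only when $\sigma\in\cO$ and $f$ is a multiple of $\kappa^{-1/2}$. This contains the first inequality in \eqref{BMIneq}. The second one concerns a dual curve, which need not be closed.

In this article we place these results in two-parameter families of sharp inequalities. For $1\leq p<\infty$, $1\leq q\leq\infty$ and $f\not\equiv0$, set
\[
 \cR_{p,q}[\sigma,f]=\frac{\big\|\big((f')^2+\kappa^2f^2\big)^{1/2}\big\|_{p}}{\|f\|_{q}}.
\]
Throughout we write
\[
 \alpha=1-\frac1p,\qquad\beta=\frac1q .
\]
The doubled segment suggests comparing $\cR_{p,q}$ with the best constant in $\|g'\|_p\geq S_{p,q}\|g\|_q$ for $g\in W^{1,p}_0(0,\pi)$. By \cite{Schmidt,Talenti} this is, with $0^0=1$,
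\begin{equation}\label{Const}
 S_{p,q}=\frac{2}{\pi^{\alpha+\beta}}\,\frac{\Gamma(1+\alpha)\Gamma(1+\beta)}{\Gamma(1+\alpha+\beta)}\,\frac{(\alpha+\beta)^{\alpha+\beta}}{\alpha^\alpha\beta^\beta}.
\end{equation}
As $S_{2,2}=1$, inequality \eqref{Ovals} reads $\cR_{2,2}\geq S_{2,2}$. Our main result is the following.

\begin{thm}\label{MainThm}
Suppose that $1\leq p\leq2\leq q\leq\infty$, or that $p=1$. For every smooth closed curve $\sigma$ in $\Real^n$ of length $2\pi$ and every smooth $f\not\equiv0$,
\begin{equation}\label{MainIneq}
 \cR_{p,q}[\sigma,f]\geq S_{p,q}.
\end{equation}
The constant is optimal, even among strictly convex plane curves. If $p>1$ and $q<\infty$, then equality holds only when $p=q=2$, $\sigma\in\cO$ and $f$ is a multiple of $\kappa^{-1/2}$.

If $p>2$ or $p>q$, then \eqref{MainIneq} fails for some plane curve and some $f$.
\end{thm}

We are not aware of an earlier sharp bound with $p>1$ other than \eqref{Ovals}. By H\"older's inequality, the case $p=2$ shows that $-\frac{\mathrm d^2}{\mathrm ds^2}+\kappa^2-V\geq0$ whenever $\|V\|_r\leq S_{2,q}^2$ and $\frac1r+\frac2q=1$. For $r=\infty$ this is \eqref{Ovals}, and for $r=1$ it is the Lyapunov-type condition $\int|V|\leq4/\pi$.

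For the functionals of Bernstein and Mettler there is no threshold at $p=2$, and we find the exact range.

\begin{thm}\label{GeomThm}
Let $1\leq p<\infty$ and $p\leq q\leq\infty$. Every smooth closed strictly convex plane curve of length $2\pi$ satisfies
\begin{align}
 \Big\|\Big(\frac{(\kappa')^2}{4\kappa^3}+\kappa\Big)^{1/2}\Big\|_{L^p(\mathrm ds)}&\geq S_{p,q}\,\|\kappa^{-1/2}\|_{L^q(\mathrm ds)},\label{GeomOne}\\
 \Big\|\Big(\frac{(\kappa')^2}{4\kappa^3}+\frac1\kappa\Big)^{1/2}\Big\|_{L^p(\kappa\,\mathrm ds)}&\geq S_{p,q}\,\|\kappa^{1/2}\|_{L^q(\kappa\,\mathrm ds)}.\label{GeomTwo}
\end{align}
Both constants are optimal, and both inequalities fail if $p>q$.
\end{thm}

For $p=q=2$ these are the inequalities \eqref{BMIneq}. Theorem \ref{GeomThm} is independent of \cite{Sur2}. Its proof combines Linde's balance points \cite{Linde,BM} with an average over projections, a device used for $p=2$ in \cite{Sur1}.

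Theorem \ref{MainThm} uses Suragan's theorem at the single point $p=q=2$, and we give no new proof of that case. What we prove is that the ratio of $\inf\cR_{p,q}$ to $S_{p,q}$ cannot decrease when we first lower $p$ and then raise $q$. The derivatives of $\log\cR_{p,q}$ in the exponents are entropies, and we show that along minimizing sequences they are at most those of the extremal on the interval. For the exponent $q$ this comparison is in the spirit of the inequalities of Chiti \cite{Chiti} and Kohler-Jobin (see \cite{Brasco}). The main point is the exponent $p$. There we use a conservation law, which for $p=q=2$ appears in \cite{Denzler}, and a variation built from the Stein equation of a Beta distribution (cf.\ \cite{GR}).

Theorem \ref{MainThm} decides whether \eqref{MainIneq} holds for all exponents except $1<p\leq q<2$. We expect that it holds there too, but we have not been able to prove this.

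\section{Preliminaries}
Curves are parameterized by arclength $s\in\Real/2\pi\mathbb Z$, and we identify $\Real^2$ with $\mathbb C$. As in \cite{BL,BT}, we associate to $(\sigma,f)$ the loop
\[
 X=fT,\qquad\text{for which}\qquad |X|=|f|,\quad|X'|^2=(f')^2+\kappa^2f^2 .
\]
The case $p=1$ is elementary.

\begin{lem}\label{OneLem}
If $\sigma$ is closed, then $\cR_{1,q}[\sigma,f]\geq 2\pi^{-\beta}=S_{1,q}$ for all $1\leq q\leq\infty$.
\end{lem}
\begin{proof}
Replace $f$ by $|f|$ and let $L=\|X'\|_1$. Let $e$ be the value of $T$ at a maximum of $f$. As $\int T=0$, we have $X\cdot e\leq0$ somewhere, and so $\|f\|_\infty\leq L/2$. Let $c$ be the midpoint of two points that divide $X$ into arcs of equal length. Then $|X-c|\leq L/4$, and so $\|f\|_1=\int T\cdot(X-c)\dd s\leq\pi L/2$. Now use $\|f\|_q\leq\|f\|_1^\beta\|f\|_\infty^{1-\beta}$.
\end{proof}

Following \cite{BM}, a \emph{strictly convex degree-one curve} is a plane curve, possibly open, with $T=e^{i\phi}$, where $\phi$ is smooth, $\kappa=\phi'>0$ and $\phi(s+2\pi)=\phi(s)+2\pi$. Its \emph{dual} $\sigma^*$ is the curve with tangent angle $\phi^{-1}$. We often use $\theta=\phi(s)$ as the variable and write $\rho=\mathrm ds/\mathrm d\theta=1/\kappa$. Thus $\sigma$ is closed if and only if $\int\rho e^{i\theta}\dd\theta=0$, and $\sigma^*$ is closed if and only if $\int\kappa e^{is}\dd s=0$.

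Let $\cC$ be the set of pairs $(f,\rho)$ of smooth positive $2\pi$-periodic functions of $\theta$ with
\[
 \int\rho\dd\theta=2\pi,\qquad\int\rho e^{i\theta}\dd\theta=0 .
\]
Such a pair is a closed strictly convex curve together with a positive function on it. Define $w>0$ and $\omega\in(0,\pi)$ by
\[
 (f_\theta,f)=w(\cos\omega,\sin\omega),\qquad\text{so that}\qquad|X'|=w/\rho .
\]
Norms are taken with respect to $\mathrm ds=\rho\dd\theta$. Put
\[
 \mu_{p,q}=\inf_{\cC}\cR_{p,q}.
\]
This is positive by Lemma \ref{OneLem} and H\"older's inequality.

To pass from arbitrary curves to $\cC$ we use the stretching theorem of Reshetnyak \cite{Resh} and Sallee \cite{Sallee}: for every closed curve $\sigma$ in $\Real^n$ parameterized by arclength, there is a closed convex plane curve $\tilde\sigma$ of the same length, possibly degenerate and also parameterized by arclength, with $|\tilde\sigma(s)-\tilde\sigma(t)|\geq|\sigma(s)-\sigma(t)|$ for all $s,t$.

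\begin{lem}\label{ConvexLem}
If $\sigma$ is smooth, then $\tilde\sigma$ is $C^{1,1}$ and its curvature satisfies $0\leq\tilde\kappa\leq\kappa$ almost everywhere. Moreover, for smooth $f\not\equiv0$ and $q<\infty$ there are $(f_j,\rho_j)\in\cC$, with $f_j$ uniformly bounded, such that
\[
 \cR_{p,q}[f_j,\rho_j]\to\cR_{p,q}[\tilde\sigma,f],\qquad\int f_j^{q+1}\dd\theta\to\int|f|^{q+1}\tilde\kappa\dd s .
\]
In particular, $\cR_{p,q}[\sigma,f]\geq\cR_{p,q}[\tilde\sigma,f]\geq\mu_{p,q}$.
\end{lem}
\begin{proof}
Let $I$ be an interval of length $h$ and let $T_I$ be the mean of $T$ over $I$. The corresponding chord has length $h|T_I|$, and $\int_I|T-T_I|^2=h(1-|T_I|^2)$. Hence
\[
 \int_I|\tilde T-\tilde T_I|^2\dd s\leq\int_I|T-T_I|^2\dd s\leq\frac{h^3}{12}\max_I\kappa^2 .
\]
By Campanato's criterion $\tilde T$ is Lipschitz. Shrinking $I$ to a point where $\tilde T$ is differentiable gives $\tilde\kappa\leq\kappa$ there.

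Take $f_j=(f^2+j^{-2})^{1/2}$ and smooth $\kappa_j>0$, with $\int\kappa_j=2\pi$, converging boundedly and almost everywhere to $\tilde\kappa$. The associated degree-one curves have the two convergence properties, and their tangent angles $\phi_j$ converge uniformly to the tangent angle $\tilde\phi$ of $\tilde\sigma$. It remains to close them. The Gram matrix of $1,\cos\phi_j,\sin\phi_j$ in $L^2(\mathrm ds)$ converges to that of $1,\cos\tilde\phi,\sin\tilde\phi$, which is invertible. As $\tilde\sigma$ is closed, there are therefore $(c_j,b_j)\to(1,0)$ such that multiplying $1/\kappa_j$ by $c_j+b_j\cdot e^{i\theta}$ produces a pair in $\cC$. This does not affect the limits.
\end{proof}

\begin{rem}
If $\kappa>0$ and $f=\kappa^{-1/2}$, then $\int\tilde\kappa^2f^2\leq\int\tilde\kappa=2\pi$. So \eqref{Ovals} for $\tilde\sigma$ shows that $\cE_G\geq0$ for every closed curve in $\Real^n$ of length $2\pi$ with nowhere vanishing curvature.
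\end{rem}

\section{Monotonicity of the constants}
In this section $1<p\leq2\leq q<\infty$, that is, $\alpha,\beta\in(0,\frac12]$.

\subsection{A conservation law}
Minimizers of $\cR_{p,q}$ need not exist in $\cC$. We can, however, minimize in $\rho$ when $f$ is fixed. For $(f,\rho)\in\cC$ set
\[
 x=\frac{\pi\alpha}{\alpha+\beta}\frac{|X'|^p}{\|X'\|_p^p},\qquad y=\frac{\pi\beta}{\alpha+\beta}\frac{f^q}{\|f\|_q^q},\qquad\chi=x+y,\qquad\delta=1-\chi .
\]
\begin{defn}
The pair $(f,\rho)$ is \emph{adapted} if $\chi=\frac12+b\cdot e^{i\theta}$ for some $b\in\Real^2$.
\end{defn}
Since $\chi>0$ and $\theta$ takes all values, an adapted pair has $|b|<\frac12$. As $\chi_\theta^2=|b|^2-(\chi-\frac12)^2$, it follows that
\begin{equation}\label{ChiBound}
 x,y,\delta>0,\qquad|\chi_\theta|\leq\sqrt{\chi\delta}\leq\tfrac12 .
\end{equation}

\begin{lem}\label{AdaptLem}
For every $(f,\rho_0)\in\cC$ there is an adapted pair $(f,\rho)\in\cC$ with $\cR_{p,q}[f,\rho]\leq\cR_{p,q}[f,\rho_0]$.
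\end{lem}
\begin{proof}
For $(a,b,\lambda)\in\Real\times\Real^2\times(0,\infty)$ let $N=a+b\cdot e^{i\theta}-\lambda f^q$. On the set where $N\geq0$ everywhere, consider
\[
 J=\log Z+\beta\log\lambda-2\pi a,\qquad Z=\int N^\alpha w\dd\theta .
\]
On this set $|b|\leq a$, $\lambda\max f^q\leq2a$ and $N\leq2a$. Hence the superlevel sets of $J$ are compact and $J$ has a maximum. If $N(\theta_0)=0$ at the maximum, then $N\leq C(\theta-\theta_0)^2$. Since $\alpha\leq\frac12$, this gives $\int N^{\alpha-1}w\dd\theta=\infty$, so the right derivative of $J$ in $a$ is $+\infty$, which is impossible. Thus $N>0$ and the maximum is a critical point.

Put $\rho=\alpha N^{\alpha-1}w/Z$, so that $\int N\rho\dd\theta=\alpha$. The equations $\partial_aJ=0$ and $\partial_bJ=0$ say that $(f,\rho)\in\cC$, and $\partial_\lambda J=0$ says that $\lambda\int f^q\rho\dd\theta=\beta$. Adding the two integrals gives $2\pi a=\alpha+\beta$. Since $|X'|^p=(Z/\alpha)^pN$, we find $x=N/2a$ and $y=\lambda f^q/2a$. So $(f,\rho)$ is adapted, and
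\[
 \cR_{p,q}[f,\rho]=Z\lambda^\beta\alpha^{-\alpha}\beta^{-\beta}.
\]
Finally, $A=\int N\rho_0\dd\theta$ and $B=\lambda\int f^q\rho_0\dd\theta$ satisfy $A+B=\alpha+\beta$, so $A^\alpha B^\beta\leq\alpha^\alpha\beta^\beta$. H\"older's inequality gives $Z\leq A^\alpha(\int w^p\rho_0^{1-p}\dd\theta)^{1/p}$. Hence $\cR_{p,q}[f,\rho_0]\geq Z\lambda^\beta A^{-\alpha}B^{-\beta}\geq\cR_{p,q}[f,\rho]$.
\end{proof}

By a \emph{minimizing sequence} we mean from now on a sequence of adapted pairs along which $\cR_{p,q}\to\mu_{p,q}$. Such sequences exist by Lemma \ref{AdaptLem}. Given a smooth function $\Psi(x,y)$ on the triangle $\{x,y>0,\ x+y<1\}$ and an adapted pair, define the following function of $\theta$:
\begin{equation}\label{IPsi}
 I_\Psi=(\beta x-\alpha y)\Psi-xy(\Psi_x-\Psi_y)\cos^2\omega+\beta x\Psi_x\chi_\theta\sin\omega\cos\omega .
\end{equation}

\begin{lem}\label{VarLem}
If $\Psi$ and its gradient are bounded, then $\int I_\Psi\dd s\to0$ along every minimizing sequence.
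\end{lem}
\begin{proof}
Let $u(\theta)=\Psi(x(\theta),y(\theta))$ and replace $f$ by $(1+tu)f$, keeping $\rho$. For small $t$ the new pair lies in $\cC$. From $x_\theta=\chi_\theta-y_\theta$ and $y_\theta=qy\cot\omega$ we get
\[
 u_\theta\sin\omega=\Psi_x\chi_\theta\sin\omega-qy(\Psi_x-\Psi_y)\cos\omega .
\]
By \eqref{ChiBound} this is bounded independently of the pair. The function $w$ is multiplied by
\[
 \big|(1+tu)(\cos\omega,\sin\omega)+t(u_\theta\sin\omega,0)\big|=1+t(u+u_\theta\sin\omega\cos\omega)+O(t^2).
\]
Hence $\log\cR_{p,q}$ changes by
\[
 t\left(\frac{\int x(u+u_\theta\sin\omega\cos\omega)\dd s}{\int x\dd s}-\frac{\int yu\dd s}{\int y\dd s}\right)+O(t^2)
 =t\,\frac{\alpha+\beta}{\pi\alpha\beta}\int I_\Psi\dd s+O(t^2).
\]
The error terms are uniform along the sequence. As the new quotient is at least $\mu_{p,q}$ for both signs of $t$, the coefficient of $t$ tends to zero.
\end{proof}

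\subsection{Two entropy estimates}
For $a,b>0$ let
\[
 \gamma(a,b)=\partial_a\log\frac{\Gamma(1+a+b)}{\Gamma(1+a)}=\sum_{n\geq1}\frac{b}{(n+a)(n+a+b)} .
\]
Our variations are built from the following function, which is constructed in Appendix \ref{AppB}.

\begin{lem}\label{PhiLem}
For $a,b\in(0,\frac12]$ there are numbers $D_n$ with $\frac2{5(n+1)}\leq D_n\leq\frac1{n+1}$ such that
\[
 \Phi(t)=\Phi_{a,b}(t)=K-\sum_{n\geq0}\frac{D_n}{n+1}(1-t)^{n+1},\qquad K=\sum_{n\geq0}\frac{D_n}{n+1},
\]
satisfies $bK=\gamma(a,b)$ and, for $0<t\leq1$,
\begin{equation}\label{Stein}
 \big(bt-a(1-t)\big)\Phi-t(1-t)\Phi'=t\big(\log t+\gamma(a,b)\big).
\end{equation}
\end{lem}
The bounds on $D_n$ and the inequality $\sum_{n\geq1}(n+1)^{-2}\leq\frac23$ give
\begin{equation}\label{PhiBounds}
 \Phi'\geq\tfrac25,\qquad(1-t)\Phi'\leq\log\tfrac1t,\qquad0\leq\Phi-Kt\leq\tfrac23(1-t).
\end{equation}
They also show that the partial sums $\Phi_N$ of the series satisfy $\Phi_N\to\Phi$ and $t\Phi_N'\to t\Phi'$ uniformly on $(0,1]$.

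Set
\[
 H_1=\int x\big(\log x+\gamma(\alpha,\beta)\big)\dd s,\qquad H_2=\int y\big(\log y+\gamma(\beta,\alpha)\big)\dd s,
\]
and $G=\int xy\sin^2\omega\dd s$.

\begin{prop}\label{EntProp}
Along every minimizing sequence, $\limsup(H_2+\frac25G)\leq0$. If $q=2$, then also $\limsup(H_1+\frac2{25}G)\leq0$.
\end{prop}
\begin{proof}
We use two functions $\Psi$ built from $\Phi$. In both cases, replacing $\Phi$ by $\Phi_N$ gives a function to which Lemma \ref{VarLem} applies, and $\Phi'$ enters \eqref{IPsi} only through bounded multiples of $t\Phi'(t)$. By uniform convergence, $\int I_\Psi\dd s\to0$ for $\Psi$ itself. So it is enough to bound $I_\Psi$ from below pointwise.

For the first claim take $\Psi=-\Phi(y)$ with $\Phi=\Phi_{\beta,\alpha}$. As $x=1-y-\delta$, equations \eqref{Stein} and \eqref{PhiBounds} give
\begin{align*}
 I_\Psi&=y\big(\log y+\gamma(\beta,\alpha)\big)+\delta(\beta\Phi+y\Phi')+xy\Phi'\sin^2\omega\\
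 &\geq y\big(\log y+\gamma(\beta,\alpha)\big)+\tfrac25xy\sin^2\omega .
\end{align*}

For the second claim let $\beta=\frac12$, $\Phi=\Phi_{\alpha,1/2}$ and $\gamma=\gamma(\alpha,\frac12)=K/2$. Since $z(z+\frac12)\geq(z-\frac14)(z+\frac34)$, the series for $\gamma$ is dominated by a telescoping one, and $K\leq1/(\alpha+\frac34)$. Hence
\begin{equation}\label{KBounds}
 \gamma\leq\tfrac23,\qquad K\leq\tfrac43,\qquad K(\tfrac32+\alpha)\leq2 .
\end{equation}
Put $t=x/\chi$, $\ell=\log\frac1t$ and $B=(1-t)\Phi'(t)$, and take
\[
 \Psi=\chi\,\Phi(t)+Kx\delta .
\]
Then
\[
 \Psi_x-\Psi_y=\Phi'+K\delta,\qquad\Psi_x=B+(\Phi-Kt)+K\delta(1+t).
\]
Insert these in \eqref{IPsi}, write $\cos^2\omega=1-\sin^2\omega$ and use \eqref{Stein}. Since $y\Phi'=\chi B$, the result is
\begin{equation}\label{IExp}
 \frac{I_\Psi}{x}=\log x+\gamma+A+(\chi B+Ky\delta)\sin^2\omega+\tfrac12\Psi_x\chi_\theta\sin\omega\cos\omega,
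\end{equation}
where
\[
 A=-\log\chi-\gamma\delta^2+\delta\ell-K(\tfrac32+\alpha)\chi\delta(1-t).
\]
We show that the last term of \eqref{IExp} is absorbed by the two before it. By \eqref{KBounds},
\[
 -\log\chi-\gamma\delta^2\geq\delta\big(1-\tfrac16\delta+\tfrac13\delta^2\big)\geq\tfrac{47}{48}\delta,
 \qquad\text{so}\qquad A\geq\delta\big(\tfrac{47}{48}+\ell-2(1-t)\big).
\]
By \eqref{PhiBounds} we have $B\leq\sqrt{B\ell}$ and $1-t\leq\sqrt{1-t}\leq\sqrt{5B/2}$. With the Cauchy--Schwarz inequality this gives
\[
 0\leq B+(\Phi-Kt)\leq\sqrt B\Big(\sqrt\ell+\sqrt{\tfrac{10}9}\Big)\leq\tfrac{\sqrt{19}}3\sqrt{B(1+\ell)} .
\]
Using \eqref{ChiBound}, \eqref{KBounds} and $\frac{19}{36}\leq4\cdot\frac45\cdot\frac16$, we obtain
\begin{align*}
 \tfrac12|\Psi_x\chi_\theta\sin\omega\cos\omega|
 &\leq\tfrac{\sqrt{19}}6\sqrt{\chi B\sin^2\omega}\,\sqrt{\delta(1+\ell)}+\tfrac18K\delta(1+t)\\
 &\leq\tfrac45\chi B\sin^2\omega+\tfrac16\delta(2+\ell+t).
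\end{align*}
Finally, $\ell+2t\geq1+\log2$ and $\frac56(1+\log2)>1.41>\frac{65}{48}$, so
\[
 A-\tfrac16\delta(2+\ell+t)\geq\delta\big(\tfrac56\ell+\tfrac{11}6t-\tfrac{65}{48}\big)\geq0 .
\]
As $\chi B\geq\frac25y$, we conclude that $I_\Psi\geq x(\log x+\gamma)+\frac2{25}xy\sin^2\omega$.
\end{proof}

\subsection{Varying the exponents}
For a fixed pair in $\cC$, regard $r=\log(\cR_{p,q}/S_{p,q})$ as a function of $(\alpha,\beta)$.

\begin{lem}\label{TaylorLem}
For every $\alpha_0>0$ there is a $C$ with the following property. If a pair is adapted for $(\alpha,\beta)\in[\alpha_0,\frac12]^2$, then
\begin{align*}
 r(\alpha+h,\beta)&\leq r(\alpha,\beta)+h\,\frac{\alpha+\beta}{\pi\alpha}H_1+Ch^2,&&0\leq h\leq\tfrac12-\alpha,\\
 r(\alpha,\beta+h)&\leq r(\alpha,\beta)+h\,\frac{\alpha+\beta}{\pi\beta}H_2+Ch^2,&&0\leq h\leq\tfrac12-\beta .
\end{align*}
\end{lem}
\begin{proof}
Up to constants independent of $h$, the values of $\log\cR$ at $(\alpha+h,\beta)$ and at $(\alpha,\beta+h)$ are
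\[
 (1-\alpha-h)\log\int x^{\frac{1-\alpha}{1-\alpha-h}}\dd s\qquad\text{and}\qquad-(\beta+h)\log\int y^{\frac\beta{\beta+h}}\dd s .
\]
The powers lie in $[2\alpha_0,2]$, we have $0<x,y<1$, and $\int x$ and $\int y$ are bounded below. So the second derivatives in $h$ are bounded in terms of $\alpha_0$. The first derivatives at $h=0$ are
\[
 \frac{\int x\log x}{\int x}-\log\int x\qquad\text{and}\qquad\frac{\int y\log y}{\int y}-\log\int y .
\]
On the other hand, \eqref{Const} gives
\[
 \partial_\alpha\log S_{p,q}=-\gamma(\alpha,\beta)-\log\frac{\pi\alpha}{\alpha+\beta},\qquad
 \partial_\beta\log S_{p,q}=-\gamma(\beta,\alpha)-\log\frac{\pi\beta}{\alpha+\beta}.
\]
The arguments of the last two logarithms are $\int x$ and $\int y$, and the claim follows from Taylor's theorem.
\end{proof}

\begin{prop}\label{MonoProp}
If $1<p\leq2\leq q<\infty$, then
\[
 \frac{\mu_{p,q}}{S_{p,q}}\geq\frac{\mu_{p,2}}{S_{p,2}}\geq\frac{\mu_{2,2}}{S_{2,2}} .
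\]
\end{prop}
\begin{proof}
Let $M(\alpha,\beta)=\log(\mu_{p,q}/S_{p,q})$, so that $M\leq r$ for every pair. Apply Lemma \ref{TaylorLem} along a minimizing sequence and use Proposition \ref{EntProp}. This gives
\[
 M(\alpha,\beta+h)\leq M(\alpha,\beta)+Ch^2,\qquad M(\alpha+h,\tfrac12)\leq M(\alpha,\tfrac12)+Ch^2
\]
whenever all arguments lie in $[\alpha_0,\frac12]^2$ and $h\geq0$. Summing over partitions with mesh tending to zero yields $M(\alpha,\beta)\geq M(\alpha,\frac12)\geq M(\frac12,\frac12)$.
\end{proof}

\section{Deriving the sharp inequalities}
We first treat the function $f=\kappa^{-1/2}$. Recall from \cite{BM} that a \emph{balance point} of a strictly convex degree-one curve is a zero, modulo $2\pi$, of
\[
 \eta(s)=\phi(s+\pi)-\phi(s)-\pi .
\]
The next lemma goes back to Linde \cite{Linde}; see also \cite{BM}.

\begin{lem}\label{BalanceLem}
If $\sigma$ is closed, then $\sigma$ and $\sigma^*$ each have at least four balance points.
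\end{lem}
\begin{proof}
The map $\phi$ is a bijection between the two sets of balance points. The function $\eta^*$ of $\sigma^*$ satisfies $\eta^*(\theta+\pi)=-\eta^*(\theta)$, so it has zeros $\theta_0$ and $\theta_0+\pi$. Its derivative is $\rho(\theta+\pi)-\rho(\theta)$, so closedness gives $\int\eta^*\sin(\theta-\theta_0)\dd\theta=0$. Hence $\eta^*$ has a further pair of zeros.
\end{proof}

\begin{prop}\label{BalanceProp}
If $p\leq q$ and $\sigma$ is a strictly convex degree-one curve with at least four balance points, then $\cR_{p,q}[\sigma,\kappa^{-1/2}]\geq S_{p,q}$.
\end{prop}
\begin{proof}
Let $f=\kappa^{-1/2}$, fix a unit vector $e$ and put $u=X\cdot e$. We claim that $u(s)+u(s+\pi)$ has a zero. If not, we may assume it is positive. At a balance point it equals $(f(s)-f(s+\pi))\,T(s)\cdot e$, while $\eta'(s)=f(s+\pi)^{-2}-f(s)^{-2}$. So $\eta'\,T\cdot e>0$ at every zero of $\eta$. Thus $\eta$ has at most one zero on the arc $\{T\cdot e>0\}$, at most one on the arc $\{T\cdot e<0\}$, and no others. This contradiction proves the claim.

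Hence the circle splits into two intervals of length $\pi$, on each of which $u$ has opposite values at the endpoints. On either interval, $|u|$ extends to a $\pi$-periodic Lipschitz function with a zero. Cutting at that zero shows that $\|u'\|_p\geq S_{p,q}\|u\|_q$ on the interval. As $p\leq q$, adding $p$-th powers gives the same inequality on the whole circle.

Let $c_p>0$ be defined by $\int_{\mathbb S^1}|v\cdot e|^p\dd e=c_p|v|^p$. By Minkowski's inequality in $L^{q/p}$,
\[
 c_p\|X\|_q^p\leq\int_{\mathbb S^1}\|X\cdot e\|_q^p\dd e\leq S_{p,q}^{-p}\int_{\mathbb S^1}\|X'\cdot e\|_p^p\dd e=c_pS_{p,q}^{-p}\|X'\|_p^p .\qedhere
\]
\end{proof}

The constants are approached by curves that collapse to a segment.

\begin{lem}\label{SharpLem}
Let $g\geq0$ be a smooth even function on $\Real/2\pi\mathbb Z$ that vanishes near $\pm\pi/2$ but not identically. There are strictly convex degree-one curves $\sigma_\epsilon$ with $\cR_{p,q}[\sigma_\epsilon,\kappa^{-1/2}]\to\|g'\|_p/\|g\|_q$ as $\epsilon\to0$. We may arrange that all $\sigma_\epsilon$ are closed, or that all $\sigma_\epsilon^*$ are closed.
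\end{lem}
\begin{proof}
Let $I$ be a small closed interval centered at $\pi/2$, near which $g=0$. For $s_0\in I$ put
\[
 f=g+\epsilon\big(\epsilon^2+(\cos s-\cos s_0)^2\big)^{1/2},\qquad\kappa=\frac{2\pi f^{-2}}{\int f^{-2}\dd s},\qquad\phi(s)=\int_0^s\kappa .
\]
We have $f\geq\epsilon^2$ everywhere and $f\leq2\epsilon^2$ for $|s-s_0|\leq\epsilon$. So $\int f^{-2}\geq\frac12\epsilon^{-3}$ and $\kappa f\leq4\pi\epsilon$. Also $f\to g$ in $C^1$. This gives the stated limit, uniformly in $s_0$.

By symmetry, $\int\sin\phi\dd s=\int\kappa\sin s\dd s=0$. Away from $\pm s_0$ we have $\kappa=O(\epsilon)$, so $\kappa\dd s$ converges to two point masses of weight $\pi$ at $\pm s_0$. Therefore
\[
 \int\cos\phi\dd s\to4s_0-2\pi,\qquad\int\kappa\cos s\dd s\to2\pi\cos s_0 .
\]
Each limit has opposite signs at the two ends of $I$. For small $\epsilon$ we can thus choose $s_0$ to make either one of the two integrals vanish.
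\end{proof}

\begin{proof}[Proof of Theorem \ref{GeomThm}]
The curve $\sigma^*$ has arclength $\theta$ and curvature $1/\kappa$. So \eqref{GeomOne} and \eqref{GeomTwo} are the conclusion of Proposition \ref{BalanceProp} for $\sigma$ and for $\sigma^*$, and they follow from Lemma \ref{BalanceLem}.

By symmetric rearrangement and approximation, there are even nonnegative $g\in C_c^\infty(-\frac\pi2,\frac\pi2)$ with $\|g'\|_p/\|g\|_q$ arbitrarily close to $S_{p,q}$. Lemma \ref{SharpLem} then shows that both constants are optimal. Replacing $g$ by $g(s)+g(s+\pi)$ multiplies the quotient by $2^{1/p-1/q}$, so both inequalities fail if $p>q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
The case $p=1$ is Lemma \ref{OneLem}. Suragan's theorem gives $\mu_{2,2}\geq1=S_{2,2}$. So for $1<p\leq2\leq q<\infty$ the inequality follows from Proposition \ref{MonoProp} and Lemma \ref{ConvexLem}, and the case $q=\infty$ follows by letting $q\to\infty$. Optimality, and the failure for $p>q$, follow from Theorem \ref{GeomThm}. The failure for $p>2$ is Lemma \ref{FailLem} below.

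For $p=q=2$ the equality case is Suragan's. Suppose that $1<p\leq2\leq q<\infty$, that $(p,q)\neq(2,2)$, and that $(\sigma,f)$ gives equality. Then Lemma \ref{ConvexLem} forces $\tilde\kappa f=\kappa f$ almost everywhere. Take the pairs $(f_j,\rho_j)$ of that lemma and make them adapted by Lemma \ref{AdaptLem}. This does not change $f_j$ as a function of $\theta$, and it produces a minimizing sequence with $r(\alpha,\beta)\to0$.

We know that $r\geq0$ on $(0,\frac12]^2$. If $q>2$, then Lemma \ref{TaylorLem} with arbitrarily small $h>0$ gives $\liminf H_2\geq0$. If $q=2$, then $p<2$ and it gives $\liminf H_1\geq0$. In either case $G\to0$ by Proposition \ref{EntProp}.

The $f_j$ are uniformly bounded, hence so are $\|f_j\|_q$ and $\|X_j'\|_p$. Therefore $f_j^q\leq Cy\leq C\sqrt y$ and $|X_j'|\leq Cx^{1/p}\leq C\sqrt x$, and
\[
 \int f_j^{q+1}\dd\theta=\int f_j^q|X_j'|\sin\omega\dd s\leq C\sqrt G\to0 .
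\]
Thus $\kappa f=\tilde\kappa f=0$, and each component of $\{f\neq0\}$ is a straight segment of $\sigma$. As $\sigma$ is smooth and closed, each such segment has length less than $\pi$. By scaling, $\|f'\|_p>S_{p,q}\|f\|_q$ on each of them. Adding $p$-th powers and using $p\leq q$ gives $\cR_{p,q}[\sigma,f]>S_{p,q}$, a contradiction.
\end{proof}

\appendix
\section{On extending the inequalities}
The threshold $p=2$ in Theorem \ref{MainThm} comes from the constant $\frac14$ in Hardy's inequality.

\begin{lem}\label{FailLem}
If $2<p<\infty$ and $1\leq q\leq\infty$, then $\cR_{p,q}[\sigma,f]<S_{p,q}$ for some smooth closed plane curve $\sigma$ of length $2\pi$ and some smooth $f$.
\end{lem}
\begin{proof}
Let $g\geq0$ be an extremal for $S_{p,q}$ on $(0,\pi)$. It is $C^1$ near $0$, and the first integral of its Euler--Lagrange equation gives
\[
 g'(0)^p=\frac{\alpha+\beta}{\pi\alpha}\|g'\|_p^p .
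\]
This also holds for $q=\infty$, where $g$ is a tent function.

The infimum of $\int s^2(\vartheta')^2/\int\vartheta^2$ over $C_c^\infty(0,\infty)$ is $\frac14$. As $\alpha>\frac12$, we may fix $\vartheta$ with $\int s^2(\vartheta')^2<\frac\alpha2\int\vartheta^2$. For small $\lambda>0$ put $\vartheta_\lambda(s)=\lambda^{-1/2}\vartheta(s/\lambda)$, and consider the arc with tangent $e^{i\epsilon\vartheta_\lambda}$ on $[0,\pi]$. Its chord has length
\[
 d=\pi-\frac{\epsilon^2}2\Big(\int\vartheta^2-\frac\lambda\pi\Big(\int\vartheta\Big)^2\Big)+O(\epsilon^4).
\]
Complete the arc to a smooth closed curve of length $L\leq\pi+d+\epsilon^4$, and extend $g$ by zero. Rescaling to length $2\pi$ multiplies the quotient by $(L/2\pi)^{\alpha+\beta}$. Hence $\log(\cR_{p,q}/S_{p,q})\leq c_\lambda\epsilon^2+O(\epsilon^4)$, where
\[
 c_\lambda=\frac{\int|g'|^{p-2}g^2(\vartheta_\lambda')^2}{2\|g'\|_p^p}-\frac{\alpha+\beta}{4\pi}\Big(\int\vartheta^2-\frac\lambda\pi\Big(\int\vartheta\Big)^2\Big).
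\]
As $\lambda\to0$,
\[
 c_\lambda\to\frac{\alpha+\beta}{2\pi\alpha}\Big(\int s^2(\vartheta')^2-\frac\alpha2\int\vartheta^2\Big)<0 .
\]
Choose $\lambda$ and then $\epsilon$ small, and approximate $g$ by smooth functions in $W^{1,p}$.
\end{proof}

One might also hope to allow arbitrary functions in \eqref{GeomTwo}. For $p=q=2$ this would say that the dual functional $\cE_S^*$ of \cite{BM} is nonnegative on closed curves. This is false.

\begin{lem}
There is a closed strictly convex curve $\sigma$ such that $\cR_{2,2}[\sigma^*,f]<1$ for some $f$.
\end{lem}
\begin{proof}
For small $\epsilon>0$ let $l=\frac\pi2+\epsilon$. Let $\nu\geq0$ be smooth and even, with $\int\nu=2\pi$ and support in $\{l\leq|s|\leq l+\epsilon\}$. Then $\int\nu\cos s\dd s$ is negative and $O(\epsilon)$. So for some positive $c=O(\epsilon)$, the function
\[
 \kappa=c(1+\tfrac12\cos s)+(1-c)\nu
\]
is positive and satisfies $\int\kappa=2\pi$ and $\int\kappa e^{is}\dd s=0$. It is therefore the curvature of $\sigma^*$ for a closed curve $\sigma$. Let $f=\cos(\pi s/2l)$ for $|s|\leq l$ and $f=0$ elsewhere. Then $\cR_{2,2}[\sigma^*,f]^2\leq(\pi/2l)^2+\frac94c^2$, which is less than $1$ for small $\epsilon$.
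\end{proof}

\section{The Stein equation}\label{AppB}
\begin{proof}[Proof of Lemma \ref{PhiLem}]
Let $E_*=(1+b)/(1+b+2a)$, and for $n\geq0$ let
\[
 F_n(E)=\frac{1+(n+1)E}{(n+2)\big(1+\frac a{n+1+b}\big)} .
\]
Each $F_n$ is increasing. It maps $[E_*,1]$ into itself, because $\frac{n+2}{n+1+b}\leq\frac2{1+b}$. Hence the decreasing limits $E_n=\lim_{N\to\infty}F_n\circ\dots\circ F_N(1)$ exist, lie in $[E_*,1]$ and satisfy $E_n=F_n(E_{n+1})$.

Put $D_n=E_n/(n+1+b)$. Then
\[
 \frac2{5(n+1)}\leq\frac1{(1+b+2a)(n+1)}\leq D_n\leq\frac1{n+1},
\]
and
\[
 \frac{n+1+a+b}{n+1}D_n-\frac{n+2+b}{n+2}D_{n+1}=\frac1{(n+1)(n+2)} .
\]
The two sides of this identity are the coefficients of $(1-t)^{n+2}$ in the left side of \eqref{Stein} and in $t\log t$, respectively. So these two functions differ by an affine function of $t$. Both tend to zero as $t\to0$, since $\Phi(0)=0$ and $t\Phi'\to0$. Hence the difference is $ct$ for a constant $c$, and setting $t=1$ gives $c=bK$.

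Finally, multiplying by $t^{a-1}(1-t)^{b-1}$ turns the left side of \eqref{Stein} into $-(t^a(1-t)^b\Phi)'$. Therefore $\int_0^1t^a(1-t)^{b-1}(\log t+c)\dd t=0$. Differentiating Euler's Beta integral in $a$ shows that $c=\gamma(a,b)$.
\end{proof}

\end{document}
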